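\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A sharp Cheng--Yau type estimate]{A sharp Cheng--Yau type estimate for positive polyharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local gradient estimate with optimal leading constants for positive polyharmonic functions of every order. If $\Ric_g\ge-(n-1)Kg$, $u>0$ and $\Delta^ku=0$ in $B_{2R}(p)$, then in $B_R(p)$
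$$
\frac{|\nabla u|}{u}\le (n-1)\sqrt K+\sqrt{\frac{2(\Delta u)_+}{u}}
+C_{n,k}\Bigg(\frac{\log(2+\sqrt KR)}{R}+\sum_{j=2}^{k-1}\Big(\frac{(\Delta^ju)_+}{u}\Big)^{\frac1{2j}}\Bigg).
$$
The constants $n-1$ and $2$ are best possible, the logarithm is necessary, and no term of the sum can be omitted. For biharmonic functions it follows that the coefficient $1/(8n)$ in the estimate of Jiang, Li and Wang can be replaced by any number below $1/2$, but not by $1/2$. We also show that global positive solutions satisfy $\Delta^{k-1}u\ge0$ if the negative part of the Ricci curvature grows at most quadratically.
\end{abstract}
\maketitle

\section{Introduction}

Positivity and a lower Ricci curvature bound are enough to control the logarithmic gradient of a harmonic function. This was discovered by Yau \cite{Yau} and localized by Cheng and Yau \cite{CY}. The form with the best coefficient of the curvature term is due to Li and Wang \cite{LW}. In this paper all manifolds are connected and have dimension $n\ge2$, and we write $\Delta=\Delta_g$.

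\begin{theorem}[Cheng--Yau, Li--Wang]\label{thm:CY}
Let $(M^n,g)$ be complete, with $\Ric_g\ge-(n-1)Kg$ in $B_{2R}(p)$ for some $K\ge0$. Every positive harmonic function $u$ in $B_{2R}(p)$ satisfies
$$
\frac{|\nabla u|}{u}\le(n-1)\sqrt K+\frac{C(n)}{R}\qquad\text{in }B_R(p).
$$
\end{theorem}

Munteanu \cite{Mu} showed that the last term can be multiplied by a factor decaying exponentially in $\sqrt KR$. Pointwise refinements are discussed in \cite{HY}.

Less is known about polyharmonic functions of order $k\ge2$, that is, solutions of $\Delta^ku=0$. By a theorem of Kuran \cite{Kuran}, the positive solutions on $\R^n$ are polynomials. Under nonnegative Ricci curvature, solutions of polynomial growth were studied by Wang--Zhu \cite{WZ} and Bravo--Cortissoz \cite{BC1,BC2}.

The work closest to ours is that of Jiang, Li and Wang \cite{JLW}. Under the curvature assumption of Theorem \ref{thm:CY}, they proved that a positive biharmonic function in $B_{2R}(p)$ satisfies
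\begin{equation}\label{eq:JLW}
-\frac{\Delta u}{u}+\frac1{8n}\frac{|\nabla u|^2}{u^2}\le C(n)\Big(\frac1{R^2}+K\Big)\qquad\text{in }B_R(p).
\end{equation}
They also studied global positive solutions when $\Ric_g\ge0$. For $k=2$ they obtained the sharp inequality $|\nabla u|^2\le2u\Delta u$. For every $k$ they showed that $\Delta^{k-1}u$ is a nonnegative constant and that $u$ has polynomial growth.

The local estimate \eqref{eq:JLW} is restricted to $k=2$, and it recovers neither the constant $n-1$ of Theorem \ref{thm:CY} nor the constant $2$ of the global inequality. Our first result is a local estimate, valid for every order, which has both constants at once.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be complete, with $\Ric_g\ge-(n-1)Kg$ in $B_{2R}(p)$ for some $K\ge0$. Let $k\ge2$, and let $u>0$ satisfy $\Delta^ku=0$ in $B_{2R}(p)$. Then, at every point of $B_R(p)$,
\begin{equation}\label{eq:main}
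\frac{|\nabla u|}{u}\le (n-1)\sqrt K+\sqrt{\frac{2(\Delta u)_+}{u}}
+C(n,k)\Bigg(\frac{\log(2+\sqrt KR)}{R}+\sum_{j=2}^{k-1}\Big(\frac{(\Delta^ju)_+}{u}\Big)^{\frac1{2j}}\Bigg).
\end{equation}
In particular, if $u$ is biharmonic, then
\begin{equation}\label{eq:main-bi}
\frac{|\nabla u|}{u}\le (n-1)\sqrt K+\sqrt{\frac{2(\Delta u)_+}{u}}+C(n)\frac{\log(2+\sqrt KR)}{R}\qquad\text{in }B_R(p).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:sharp}
For all $n$ and $k$, the estimate \eqref{eq:main} is optimal in the following sense (see Section \ref{sec:examples}). Neither of the constants $n-1$ and $2$ in the first two terms can be lowered, and no term of the sum can be omitted. Moreover, the logarithm cannot be replaced by a function of smaller order as $\sqrt KR\to\infty$, in contrast with the harmonic case. We do not determine the best value of $C(n,k)$.
\end{remark}

Our second result gives the exact range of positive coefficients for which \eqref{eq:JLW} holds, and the order at which the constant degenerates.

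\begin{theorem}\label{thm:range}
Under the assumptions of Theorem \ref{thm:main} with $k=2$, for every $0<a<1/2$ we have
\begin{equation}\label{eq:range}
-\frac{\Delta u}{u}+a\frac{|\nabla u|^2}{u^2}\le\frac{C(n)}{1-2a}\Big(\frac1{R^2}+K\Big)\qquad\text{in }B_R(p).
\end{equation}
The order $(1-2a)^{-1}$ is optimal as $a\uparrow1/2$. For $a\ge1/2$ the left side has no upper bound independent of $u$, even if $M=\R^n$ and $R=1$.
\end{theorem}

Our third result concerns global solutions when negative curvature is allowed.

\begin{theorem}\label{thm:global}
Let $(M^n,g)$ be complete, let $k\ge2$, and let $u>0$ satisfy $\Delta^ku=0$ on $M$.
\begin{enumerate}
\item If $\Ric_g\ge-C_0(1+d_g(p,\cdot)^2)g$ for some $p\in M$ and $C_0\ge0$, then $\Delta^{k-1}u\ge0$.
\item If $k=2$ and $\Ric_g\ge-(n-1)Kg$ for some $K\ge0$, then $\Delta u\ge0$ and
\begin{equation}\label{eq:global}
|\nabla u|\le(n-1)\sqrt K\,u+\sqrt{2u\Delta u}.
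\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For $\Ric_g\ge0$ both assertions are due to \cite{JLW}. The exponent $2$ in (1) cannot be increased; see Remark \ref{rem:quadratic}.
\end{remark}

The paper is organized as follows. In Section \ref{sec:pre} we localize the positivity theorem of \cite{JLW} for the caloric extension of $u$, and deduce rough bounds for all the functions $\Delta^ju$. Section \ref{sec:main} proves Theorem \ref{thm:main} by combining two maximum principles. A parabolic one, for a modified heat flow, handles the points where $\Delta u/u$ is small. An elliptic one handles the points where it is large. Theorems \ref{thm:range} and \ref{thm:global} are proved in Sections \ref{sec:range} and \ref{sec:global}.

\section{Preliminaries}\label{sec:pre}

From now on $(M^n,g)$ is complete, and
$$
\kappa=\sqrt K,\qquad\lambda=(n-1)\kappa.
$$
Unless otherwise stated, $C,C_1,C_2,\dots$ are positive constants depending only on $n$ and $k$. Polyharmonic functions are smooth by elliptic regularity.

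\subsection{Bochner formula and Laplacian comparison}
We use the Bochner formula in the refined form that goes back to Yau \cite{Yau}.

\begin{lemma}\label{lem:bochner}
Let $v$ be smooth. At a point where $\nabla v\ne0$ and $\Ric_g\ge-(n-1)Kg$, put $e=\nabla v/|\nabla v|$. Then
$$
\Delta|\nabla v|\ge\partial_e\Delta v+\frac{(\partial_e|\nabla v|-\Delta v)^2}{(n-1)|\nabla v|}-(n-1)K|\nabla v|.
$$
\end{lemma}

\begin{proof}
The Bochner formula gives
$$
|\nabla v|\,\Delta|\nabla v|=|\nabla^2v|^2-\big|\nabla|\nabla v|\big|^2+\langle\nabla v,\nabla\Delta v\rangle+\Ric_g(\nabla v,\nabla v).
$$
In an orthonormal frame with $e_1=e$ we have $\partial_{e_j}|\nabla v|=v_{1j}$. Hence
$$
|\nabla^2v|^2-\big|\nabla|\nabla v|\big|^2\ge\sum_{i\ge2}v_{ii}^2\ge\frac{(v_{11}-\Delta v)^2}{n-1},
$$
and the lemma follows.
\end{proof}

If $\Ric_g\ge-(n-1)Kg$ in $B_r(x_0)$, then in this ball $d=d_g(x_0,\cdot)$ satisfies
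\begin{equation}\label{eq:comparison}
\Delta d^2\le2n+2\lambda d,\qquad\text{and}\qquad\Delta d\le(n-1)\coth d\quad\text{if }K=1,
\end{equation}
in the barrier sense. Our barriers are smooth increasing functions of $d^2$. By Calabi's argument \cite{Calabi}, we may treat them as smooth at a point of contact.

\subsection{Li--Yau estimate and caloric extension}
We need the local Li--Yau estimate, with zero potential and parameter $\alpha=2$.

\begin{theorem}[Theorem 1.2 in \cite{LY}]\label{thm:LY}
Suppose that $\Ric_g\ge-(n-1)Kg$ in $B_r(x)$, and that $w>0$ is a smooth solution of $\partial_tw=\Delta w$ on $B_r(x)\times[0,T]$. Then, at $(x,t)$ with $0<t\le T$,
$$
\frac{|\nabla w|^2}{w^2}-2\frac{\partial_tw}{w}\le C(n)\Big(\frac1{r^2}+\frac1t+K\Big).
$$
\end{theorem}

Since all norms on a finite-dimensional space are equivalent, every polynomial $P$ of degree at most $k-1$ satisfies
\begin{equation}\label{eq:poly}
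\max_{[0,2T]}|P^{(j)}|\le\frac{C(k)}{T^{j+1}}\int_{T/2}^T|P(t)|\dd t\qquad(T>0,\ j\ge0).
\end{equation}
Taking inner products with unit vectors gives the same bound for vector-valued polynomials.

If $\Delta^ku=0$, then the \emph{caloric extension}
$$
U(\cdot,t)=e^{t\Delta}u:=\sum_{j=0}^{k-1}\frac{t^j}{j!}\Delta^ju
$$
solves the heat equation. Each $U(\cdot,t)$ is again polyharmonic of order $k$, and $e^{t'\Delta}e^{t\Delta}u=e^{(t+t')\Delta}u$. Caloric functions that are polynomial in time were studied in \cite{LZ,CM}. In \cite[Proposition 2.5]{JLW} it is shown that $U$ stays positive when $u$ is a global positive solution and $\Ric_g\ge0$. Step 1 below is a local version of that first-zero argument.

\begin{proposition}\label{prop:positive}
There is $c_0=c_0(n,k)\in(0,1)$ with the following property. If $\Ric_g\ge-(n-1)Kg$, $u>0$ and $\Delta^ku=0$ in $B_r(x)$, then
$$
U(x,t)>0\qquad\text{for }0\le t\le\frac{c_0r^2}{1+\kappa r}.
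$$
\end{proposition}

\begin{proof}
{\sl Step 1. If $\kappa r\le1$, then $U(x,t)>0$ for $0\le t\le c_0r^2$.}
Put $\rho(y)=r/2-d_g(x,y)$, and consider the compact sets
$$
\Omega_\theta=\{(y,t):\rho(y)\ge0,\ 0\le t\le\theta^2\rho(y)^2\}.
$$
Suppose that $U$ has a zero in $\Omega_{1/4}$. Since $u>0$, there is a least $\theta\in(0,1/4]$ such that $\Omega_\theta$ contains a zero $(y,t_1)$, and $t_1=\theta^2\rho(y)^2>0$. In $B_{\sqrt{t_1}}(y)$ we have $\rho>(1-\theta)\rho(y)$. Hence
$$
U>0\quad\text{on }B_{\sqrt{t_1}}(y)\times[0,t_2],\qquad t_2:=(1-\theta)^2t_1\ge t_1/2.
$$
Let $P(t)=U(y,t)$. As $K\le r^{-2}\le t_1^{-1}$, Theorem \ref{thm:LY} gives $P'/P\ge-C/t$ on $(0,t_2]$. Thus $0<P\le CP(t_2)$ on $[t_2/2,t_2]$, and \eqref{eq:poly} yields
$$
P(t_2)=|P(t_2)-P(t_1)|\le C\,\frac{t_1-t_2}{t_2}P(t_2)\le C\theta P(t_2).
$$
So $\theta\ge1/C$. In all cases, therefore, $U>0$ on $\Omega_{\theta_0}$ for some $\theta_0=\theta_0(n,k)\in(0,1/4]$. We take $c_0=\theta_0^2/4$.

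{\sl Step 2. We iterate.}
Let $N$ be the integer with $\kappa r<N\le1+\kappa r$. Put $r_0=r/N$, $t_0=c_0r_0^2$ and $D_i=\{y:d_g(x,y)\le r-ir_0\}$. By Step 1, $U>0$ on $D_1\times[0,t_0]$. Suppose that $U>0$ on $D_i\times[0,it_0]$ with $i<N$. Applying Step 1 to $U(\cdot,it_0)$ in the balls $B_{r_0}(y)$, $y\in D_{i+1}$, we get $U>0$ on $D_{i+1}\times[0,(i+1)t_0]$. By induction, $U(x,t)>0$ for $0\le t\le Nt_0=c_0r^2/N$.
\end{proof}

Each point $x_0\in B_R(p)$ satisfies $B_R(x_0)\subset B_{2R}(p)$. It is therefore enough to prove the local estimates at $x_0$, assuming that
\begin{equation}\label{eq:H}
\Ric_g\ge-(n-1)Kg,\qquad u>0,\qquad\Delta^ku=0\qquad\text{in }B_R(x_0).
\end{equation}
Set
$$
T_R=\frac{c_0R^2}{16(1+\kappa R)},\qquad
Z_T=\frac1T\int_0^TU(\cdot,t)\dd t=\sum_{j=0}^{k-1}\frac{T^j}{(j+1)!}\Delta^ju.
$$
Note that $\sqrt{T_R}\le R/4$ and $\kappa T_R\le R/16$.

\begin{lemma}\label{lem:rough}
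Assume \eqref{eq:H}, and let $0<T\le T_R$. In $B_{R/2}(x_0)$ we have $Z_T>0$ and, for all $j\ge0$,
\begin{align}
|\Delta^ju|+|\Delta^jZ_T|&\le CT^{-j}Z_T,\label{eq:rough0}\\
|\nabla\Delta^ju|+|\nabla\Delta^jZ_T|&\le C(T^{-1/2}+\kappa)T^{-j}Z_T.\label{eq:rough1}
\end{align}
\end{lemma}

\begin{proof}
Proposition \ref{prop:positive} with $r=R/4$ shows that $U>0$ on $B_{3R/4}(x_0)\times[0,T_R]$. Fix $x\in B_{R/2}(x_0)$. By \eqref{eq:poly}, $|\partial_t^jU(x,t)|\le CT^{-j}Z_T(x)$ for $0\le t\le T$. For $T/2\le t\le T$, Theorem \ref{thm:LY} in $B_{R/4}(x)$ then gives, at $(x,t)$,
$$
|\nabla U|^2\le2U|\partial_tU|+C(T^{-1}+K)U^2\le C(T^{-1}+K)Z_T^2.
$$
Now apply \eqref{eq:poly} to $t\mapsto\nabla U(x,t)$. Since $\partial_t^jU(\cdot,0)=\Delta^ju$, we obtain both bounds for $u$. The bounds for $Z_T$ follow from $\Delta^jZ_T=\sum_iT^i\Delta^{i+j}u/(i+1)!$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

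The error terms will be expressed through the function
$$
\Gamma(\mu)=\sqrt\mu\;\omega(K/\mu)\quad(\mu>0),\qquad\text{where }\ \omega(x)=\frac{\log(2+x)}{\sqrt{1+x}}.
$$
The function $\omega$ is positive and continuous on $[0,\infty)$, and it tends to $0$ at infinity.

\subsection{The sharp curvature term}

\begin{proposition}\label{prop:parabolic}
Assume \eqref{eq:H}, and let $0<T\le T_R$. Then
$$
|\nabla u|\le\lambda u+C\,\Gamma(1/T)\,Z_T\qquad\text{at }x_0.
$$
\end{proposition}

The proof is guided by the bound $|\nabla v|\le(\lambda/2+\sqrt{\lambda^2/4+z}\,)v$ for global positive solutions of $\Delta v=zv$ with $z\le0$; see \cite{LW} and \cite[Chapter 6]{Li}. We replace the number $z$ by the operator $\Delta$, which is nilpotent on polyharmonic functions, and construct a flow along which the resulting inequality improves exponentially fast.

\begin{proof}
Let $T_*=T_*(n,k)$ be a large constant, fixed below. If $KT\le T_*$, the claim follows from \eqref{eq:rough1}, since $\omega$ has a positive minimum on $[0,T_*]$. Otherwise we rescale the metric so that $K=1$. Then $\lambda=n-1\ge1$ and $T_*<T\le R/16$. With $Z=Z_T$, it suffices to prove that
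\begin{equation}\label{eq:par-goal}
|\nabla u|\le\lambda u+C\,\frac{\log T}{T}\,Z\qquad\text{at }x_0.
\end{equation}
Put $b=1/(n+3)$ and $\tau_*=2b^{-1}\log T$. For $T_*$ large we have $4\le\tau_*\le T$. We work on the compact cylinder
$$
Q=\{d\le\tau_*\}\times[0,\tau_*],\qquad d=d_g(x_0,\cdot),
$$
whose base lies in $B_{R/2}(x_0)$.

{\sl Step 1. We construct the flow.}
Let $E(z)$ be the Taylor series at $0$ of $\sqrt{\lambda^2/4+z}-\lambda/2$, so that
$$
E(0)=0,\qquad E(z)\big(\lambda+E(z)\big)=z.
$$
Power series in $\Delta$ act on the kernel of $\Delta^k$ as finite sums, and this action respects products. For a constant $\varepsilon\in(0,1]$, define
$$
v=u+\varepsilon Z,\qquad V(\cdot,\tau)=\exp\big(\tau(\Delta+2E(\Delta))\big)v,\qquad Y=E(\Delta)V.
$$
With $\Box=\Delta-\partial_\tau$ we have
\begin{equation}\label{eq:flow}
\Box V=-2Y,\qquad\Box(\lambda V+Y)=-2E(\Delta)\big(\lambda+E(\Delta)\big)V=-2\Delta V.
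\end{equation}

By Lemma \ref{lem:rough}, $|\Delta^jv|+|\nabla\Delta^jv|\le CT^{-j}Z$. The coefficient of $z^j$ in $e^{\tau(z+2E(z))}$ is a polynomial in $\tau$ of degree at most $j$. In $E(z)e^{\tau(z+2E(z))}$ it has degree at most $j-1$, and it vanishes for $j=0$. Since $1\le\tau_*\le T$, it follows that on $Q$
\begin{equation}\label{eq:close}
|V-v|+|\nabla(V-v)|\le C_1\frac{\tau_*}{T}Z,\qquad|Y|\le\frac{C_1}{T}Z,
\end{equation}
where $C_1$ does not depend on $\varepsilon$ or $T_*$. We choose $\varepsilon=2C_1\tau_*/T$, and fix $T_*$ so large that $\varepsilon\le1$. Then $V\ge C_1\tau_*Z/T>0$ and $V+|\nabla V|\le CZ$. Consequently,
\begin{equation}\label{eq:apriori}
|Y|\le\frac V4,\qquad\gamma:=\frac{|\nabla V|}{V}\le C_2T\qquad\text{on }Q.
\end{equation}

{\sl Step 2. We derive a differential inequality.}
Set
$$
F=|\nabla V|-\lambda V-Y,\qquad\phi=\frac FV=\gamma-\lambda-\frac YV.
$$
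By \eqref{eq:apriori}, $\phi\le C_2T$ on $Q$, and $\gamma\ge3/4$ wherever $\phi>0$. At such a point let $e=\nabla V/|\nabla V|$. We apply Lemma \ref{lem:bochner}, and then the inequality $x^2/y\ge2x-y$ with $y=\lambda|\nabla V|$. This gives
$$
\Delta|\nabla V|\ge\partial_e\Delta V+2\partial_e|\nabla V|-2\Delta V-2\lambda|\nabla V|.
$$
Since $\partial_\tau|\nabla V|=\partial_e(\Delta V+2Y)$ and $|\nabla V|=\partial_eV$, we get $\Box|\nabla V|\ge2\partial_eF-2\Delta V$. By \eqref{eq:flow}, the last term cancels in $\Box F$, and
$$
\Box F\ge2\partial_eF.
$$
Substituting $F=\phi V$ and using $\Box V=-2Y$, we find
$$
\Box\phi+2(\gamma-1)\partial_e\phi\ge2\Big(\gamma+\frac YV\Big)\phi.
$$
Here $|\gamma-1|\le\gamma$ and $|Y|/V\le\gamma/3$. Therefore
\begin{equation}\label{eq:phi}
\Box\phi+2\gamma|\nabla\phi|\ge\frac43\gamma\phi\qquad\text{wherever }\phi>0.
\end{equation}

{\sl Step 3. We compare with a barrier.}
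Let $\psi=2C_2Te^{-b\tau}\cosh(bd)$. Then $\psi\ge C_2T\ge\phi$ at the points of $Q$ where $\tau=0$ or $d=\tau_*$. By \eqref{eq:comparison} and $\tanh(bd)\le\tanh d$,
$$
|\nabla\psi|\le b\psi,\qquad\Box\psi\le\big(b^2+(n-1)b+b\big)\psi\le(n+1)b\psi.
$$
If $\phi-\psi$ had a positive maximum on $Q$, then at that point \eqref{eq:phi} and $\gamma\ge3/4$ would give
$$
\frac43\gamma\phi\le(n+1+2\gamma)b\psi\le\frac43\gamma\Big(n+\frac52\Big)b\psi<\frac43\gamma\psi,
$$
which is absurd. Hence $\phi(x_0,\tau_*)\le2C_2Te^{-b\tau_*}=2C_2/T$. By \eqref{eq:close} and $V\le CZ$, this implies
$$
|\nabla V|\le\lambda V+\frac CTZ\qquad\text{at }(x_0,\tau_*).
$$
Finally, $|V-u|+|\nabla(V-u)|\le C\tau_*Z/T$ by \eqref{eq:close}, \eqref{eq:rough1} and the choice of $\varepsilon$. This proves \eqref{eq:par-goal}.
\end{proof}

\subsection{The sharp Laplacian term}
The next estimate does not require $u$ to be polyharmonic. As in \cite{JLW}, we work with $\log u$ and $\Delta u/u$. The new point is to compare $|\nabla\log u|$ with $\sqrt{2\Delta u/u}$, for which the mixed term of the Bochner formula completes an exact square. The small negative term in the conclusion will later absorb a localization error.

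\begin{proposition}\label{prop:elliptic}
Suppose that $u$ is smooth and that
$$
\Ric_g\ge-(n-1)Kg,\qquad u>0,\qquad\Delta u>0,\qquad\Delta^2u\le r^{-2}\Delta u\qquad\text{in }B_r(x_0).
$$
Put $s=\sqrt{2\Delta u/u}$, $\alpha=1/(24n)$ and $A=4n(2n+15)$. Then
$$
\frac{|\nabla u|}{u}\le\lambda+s-\alpha\frac{\lambda s}{\lambda+s}+\frac Ar\qquad\text{at }x_0.
$$
\end{proposition}

\begin{proof}
The hypotheses persist when $r$ is decreased. By a limiting argument we may therefore assume that they hold near the closed ball.

{\sl Step 1. We derive a differential inequality.}
Put $f=\log u$, $w=|\nabla f|$ and $L=\Delta+2\langle\nabla f,\nabla\cdot\rangle$. We compute at points where $w>0$, and the subscript $1$ denotes the derivative in the direction $\nabla f/w$. Since $\Delta f=s^2/2-w^2$, Lemma \ref{lem:bochner} gives
\begin{equation}\label{eq:Lw}
Lw\ge ss_1+\frac{(w_1+w^2-s^2/2)^2}{(n-1)w}-\frac{\lambda^2w}{n-1}.
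\end{equation}
The function $q=\Delta u/u=s^2/2$ satisfies $Lq+q^2=\Delta^2u/u\le q/r^2$. Hence
$$
-Ls\ge\frac{s^3}{4}+\frac{|\nabla s|^2}{s}-\frac{s}{2r^2}.
$$
Define
$$
\ell=\lambda-\alpha\frac{\lambda s}{\lambda+s}\in[\lambda/2,\lambda],\qquad G(s)=s+\ell,\qquad\beta=\frac{\alpha\lambda^2}{(\lambda+s)^2}.
$$
Then $G'=1-\beta$, $G''\le2\beta/s$, $0\le\beta\le\alpha$ and $\beta s^2\le\alpha\lambda^2$. Thus
$$
-L\big(G(s)\big)\ge(1-3\beta)\Big(\frac{s^3}{4}+\frac{s_1^2}{s}\Big)-\frac{s}{2r^2}.
$$
With $\zeta=s_1+s^2/2$ we have
$$
ss_1+\frac{s^3}{4}+\frac{s_1^2}{s}=\frac{\zeta^2}{s},\qquad\frac{s^3}{4}+\frac{s_1^2}{s}\le s^3+\frac{2\zeta^2}{s}.
$$
Adding \eqref{eq:Lw} and using $1-6\beta\ge2/3$, we obtain
\begin{equation}\label{eq:LwG}
L\big(w-G(s)\big)\ge\frac{(w_1+w^2-s^2/2)^2}{(n-1)w}+\frac{2\zeta^2}{3s}-\frac{\lambda^2w}{n-1}-3\alpha\lambda^2s-\frac{s}{2r^2}.
\end{equation}

{\sl Step 2. We compare with a barrier.}
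Let $d=d_g(x_0,\cdot)$, $\rho=(r^2-d^2)/r$ and $\delta=A/\rho$. It suffices to show that $w-G(s)\le\delta$ in $B_r(x_0)$. Suppose not. Since $\delta\to\infty$ as $d\to r$, the function $w-G(s)-\delta$ attains a positive maximum in $B_r(x_0)$. We compute at a maximum point, and put $D=w-G(s)>\delta$. Then $w=s+\ell+D$, and $w\ge\max\{\lambda,s,D\}$ because $G(s)\ge\max\{\lambda,s\}$.

We have $\rho\le r$ and $|\nabla\rho|\le2$, and \eqref{eq:comparison} gives $-\Delta\rho\le2n/\rho+2\lambda$. It follows that $|\nabla\delta|\le2\delta^2/A\le wD/2$ and
\begin{equation}\label{eq:Ldelta}
L\delta+\frac{s}{2r^2}\le\frac{(2n+8)\delta^3}{A^2}+\frac{(2\lambda+4w)\delta^2}{A}+\frac{s\delta^2}{2A^2}\le\frac{2n+15}{A}\,wD^2=\frac{wD^2}{4n}.
\end{equation}
The first derivative condition is $w_1=(1-\beta)s_1+\delta_1$. Hence
$$
w_1+w^2-\frac{s^2}{2}=(1-\beta)\zeta+X,\qquad X:=w^2-s^2+\frac{\beta s^2}{2}+\delta_1\ge(w+s)\Big(\ell+\frac D2\Big).
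$$
By the Cauchy--Schwarz inequality and $(w+s)^2\ge(w+\frac32s)(w+\frac12s)$,
$$
\frac{\big((1-\beta)\zeta+X\big)^2}{(n-1)w}+\frac{2\zeta^2}{3s}\ge\frac{X^2}{(n-1)w+\frac32s}\ge\frac1{n-1}\Big(\ell+\frac D2\Big)^2\Big(w+\frac s2\Big).
$$
We combine this with \eqref{eq:LwG}, \eqref{eq:Ldelta} and $L(w-G(s)-\delta)\le0$ to get
\begin{equation}\label{eq:contact}
0\ge\Big(\ell+\frac D2\Big)^2\Big(w+\frac s2\Big)-\lambda^2w-3(n-1)\alpha\lambda^2s-\frac{n-1}{4n}wD^2.
\end{equation}
Since $\lambda/2\le\ell\le\lambda\le w$, we have
\begin{gather*}
\Big(\ell+\frac D2\Big)^2\Big(w+\frac s2\Big)\ge\ell^2w+\frac{\lambda^2s}{8}+\frac{\lambda^2D}{2}+\frac{wD^2}{4},\\
(\lambda^2-\ell^2)w\le\frac{2\alpha\lambda^2s}{\lambda+s}(\lambda+s+D)\le2\alpha\lambda^2(s+D).
\end{gather*}
The right side of \eqref{eq:contact} is therefore at least
$$
\Big(\frac18-(3n-1)\alpha\Big)\lambda^2s+\Big(\frac12-2\alpha\Big)\lambda^2D+\frac{wD^2}{4n}>0.
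$$
This contradiction proves the proposition.
\end{proof}

\subsection{Combining the two estimates}
We first show that Proposition \ref{prop:elliptic} applies near any point where $\Delta u$ dominates the higher Laplacians. Below, $\Lambda/\kappa=\infty$ if $\kappa=0$.

\begin{lemma}\label{lem:dominant}
For every $\Lambda\ge1$ there is $\eta=\eta(n,k,\Lambda)\in(0,1)$ with the following property. Assume \eqref{eq:H}, let $0<T\le T_R$, and suppose that
$$
u(x_0)=1,\qquad q:=\Delta u(x_0)\ge\frac1{\eta^2T},\qquad\Delta^ju(x_0)\le T^{-j}\quad(2\le j\le k-1).
$$
Let $r=\min\{\eta\sqrt T,\Lambda/\kappa\}$. Then $\Delta u>0$ and $\Delta^2u\le r^{-2}\Delta u$ in $B_r(x_0)$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $n$, $k$ and $\Lambda$, but not on $\eta$. All estimates are in $B_r(x_0)\subset B_{R/2}(x_0)$. For $\eta^2T\le t\le T$, \eqref{eq:rough1} gives $|\nabla\log Z_t|\le C/r$. Hence there is a constant $H$ such that
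\begin{equation}\label{eq:harnack}
H^{-1}Z_t(x_0)\le Z_t\le HZ_t(x_0)\qquad(\eta^2T\le t\le T).
\end{equation}
Since $Tq\ge1$, the hypotheses give $Z_T(x_0)\le CTq$. By \eqref{eq:harnack} and \eqref{eq:rough0},
\begin{equation}\label{eq:higher}
|\Delta^ju|\le CT^{1-j}q\qquad(j\ge0),
\end{equation}
and so
\begin{equation}\label{eq:taylor}
\Big|Z_t-u-\frac t2\Delta u\Big|\le\frac{Ct^2q}{T}\qquad(0<t\le T).
\end{equation}

First take $t=\eta^2T$. Then $tq\ge1$, and \eqref{eq:taylor} gives $Z_t(x_0)\le Ctq$. By \eqref{eq:rough0} and \eqref{eq:harnack}, it follows that $0<u\le C\eta^2Tq$. Next take $t=\eta T$. The bound just obtained and \eqref{eq:taylor} give $|2Z_t/t-\Delta u|\le C\eta q$. Using this both at $x_0$ and at a general point, we deduce from \eqref{eq:harnack} that
$$
\Delta u\ge H^{-1}(1-C\eta)q-C\eta q\ge\frac{q}{2H}
$$
if $\eta$ is small. Finally, \eqref{eq:higher} gives $\Delta^2u\le CT^{-1}\Delta u\le C\eta^2r^{-2}\Delta u$. It remains to decrease $\eta$ so that $C\eta^2\le1$.
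\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x_0\in B_R(p)$, so that \eqref{eq:H} holds, and normalize $u(x_0)=1$. Put
$$
q=\Delta u(x_0),\qquad\mu=\max\Big(\{T_R^{-1}\}\cup\big\{(\Delta^ju(x_0))_+^{1/j}:2\le j\le k-1\big\}\Big).
$$
We claim that
\begin{equation}\label{eq:claim}
|\nabla u(x_0)|\le\lambda+\sqrt{2q_+}+C\,\Gamma(\mu).
\end{equation}
For $\nu\ge\mu$ we have $Z_{1/\nu}(x_0)\le C(1+q_+/\nu)$. So Proposition \ref{prop:parabolic} gives
\begin{equation}\label{eq:nu}
|\nabla u(x_0)|\le\lambda+C_3\Big(1+\frac{q_+}{\nu}\Big)\Gamma(\nu)\qquad(\nu\ge\mu).
\end{equation}
Choose $\theta\in(0,1)$ such that $2C_3\,\omega\le\sqrt2$ on $[1/\theta,\infty)$. With $A$ and $\alpha$ as in Proposition \ref{prop:elliptic}, put $\Lambda=2A/(\alpha\sqrt\theta)$, and let $\eta$ be given by Lemma \ref{lem:dominant}. These three constants depend only on $n$ and $k$.

{\sl Case 1: $q\le\eta^{-2}\mu$.} Then \eqref{eq:claim} follows from \eqref{eq:nu} with $\nu=\mu$.

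{\sl Case 2: $\eta^{-2}\mu<q\le\theta K$.} We take $\nu=q$ in \eqref{eq:nu} and get
$$
|\nabla u(x_0)|\le\lambda+2C_3\,\omega(K/q)\sqrt q\le\lambda+\sqrt{2q}.
$$

{\sl Case 3: $q>\max\{\eta^{-2}\mu,\theta K\}$.} Let $r=\min\{\eta/\sqrt\mu,\Lambda/\kappa\}$ and $s=\sqrt{2q}$. Lemma \ref{lem:dominant} with $T=1/\mu$ allows us to apply Proposition \ref{prop:elliptic} in $B_r(x_0)$. Since $\lambda s/(\lambda+s)\ge\frac12\min\{\lambda,s\}\ge\frac12\sqrt\theta\,\kappa$, we obtain
$$
|\nabla u(x_0)|\le\lambda+s+A\Big(\frac1r-\frac\kappa\Lambda\Big).
$$
If $r=\Lambda/\kappa$, the last term vanishes. Otherwise $K/\mu\le\Lambda^2/\eta^2$, and hence $1/r=\sqrt\mu/\eta\le C\Gamma(\mu)$. This proves \eqref{eq:claim}.

It remains to estimate $\Gamma(\mu)$. If $\mu>T_R^{-1}$, then $\Gamma(\mu)\le C\sqrt\mu$, and $\sqrt\mu$ is one of the terms of the sum in \eqref{eq:main}. If $\mu=T_R^{-1}$, then $K/\mu\le\kappa R$ and $K+\mu\ge(1+\kappa R)^2/(2R^2)$, so that
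$$
\Gamma(\mu)=\frac{\mu\log(2+K/\mu)}{\sqrt{K+\mu}}\le C\,\frac{\log(2+\kappa R)}{R}.
$$
In both cases \eqref{eq:main} follows from \eqref{eq:claim}.
\end{proof}

\subsection{Sharpness}\label{sec:examples}
We now justify Remark \ref{rem:sharp}. The functions in (1)--(3) are biharmonic. They are therefore admissible for every $k\ge2$, and the sum in \eqref{eq:main} vanishes for them.

On hyperbolic space we have $K=1$ and $\lambda=n-1$. In the upper half-space model with height $y$, put $\xi=\lambda\log y$. Then $|\nabla\xi|=\lambda$, and $\Delta=\lambda^2(\partial_\xi^2-\partial_\xi)$ on functions of $\xi$.

\smallskip
(1) {\sl The constant $n-1$.} The function $u=e^\xi$ is harmonic, and $|\nabla u|/u=n-1$. Letting $R\to\infty$ shows that $n-1$ cannot be lowered.

\smallskip
(2) {\sl The constant $2$.} On $\R^n$, the function $u=x_1^2+1$ satisfies $|\nabla u|^2/(u\Delta u)\to2$ as $x_1\to\infty$. Again we let $R\to\infty$. This is the example used in \cite{JLW}.

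\smallskip
(3) {\sl The logarithm.} Let $p$ be a point of hyperbolic space with $\xi(p)=0$. For $R\ge4$ put
$$
\sigma=\frac1{4\lambda R},\qquad c=\sigma\log\frac1{2\sigma},\qquad u=e^\xi-\sigma\xi(e^\xi+1)-c.
$$
Then $\Delta u=\sigma\lambda^2(1-e^\xi)$ is harmonic and vanishes at $p$. In $B_{2R}(p)$ we have $|\sigma\xi|\le1/2$. Minimizing over $\xi\in\R$, we find there
$$
u\ge\tfrac12e^\xi-\sigma\xi-c\ge\sigma>0.
$$
Since $2\sigma<c<1$, at the point $p$ we have
$$
\frac{|\nabla u|}{u}-(n-1)-\sqrt{\frac{2(\Delta u)_+}{u}}=\lambda\,\frac{c-2\sigma}{1-c}\ge\frac{\log(2\lambda R)-2}{4R}.
$$

\smallskip
(4) {\sl The higher Laplacians.} For $2\le j\le k-1$, the function $u=x_1^{2j}+2jx_1+2j$ satisfies $u\ge1$ and $\Delta^ku=0$ on $\R^n$. At the origin $|\nabla u|/u=1$, while $\Delta^iu=0$ for all $i\ge1$ with $i\ne j$. Letting $R\to\infty$ shows that the $j$-th term cannot be omitted.

\section{Proof of Theorem \ref{thm:range}}\label{sec:range}

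We deduce the estimate from \eqref{eq:main-bi}, and test it on a cubic polynomial.

\begin{proof}[Proof of Theorem \ref{thm:range}]
At a point of $B_R(p)$, write $q=\Delta u/u=q_+-q_-$. By Proposition \ref{prop:positive}, $1+T_Rq>0$. Hence $q_-\le T_R^{-1}\le C(R^{-2}+K)$. Since $\log(2+\kappa R)\le1+\kappa R$, \eqref{eq:main-bi} gives
$$
\frac{|\nabla u|}{u}\le\sqrt{2q_+}+B,\qquad B=C(R^{-1}+\kappa).
$$
Using $(x+y)^2\le x^2/(2a)+y^2/(1-2a)$, we obtain
$$
-q+a\frac{|\nabla u|^2}{u^2}\le q_-+\frac{aB^2}{1-2a},
$$
which proves \eqref{eq:range}.

For $\epsilon>0$, the function $u_\epsilon=x_1^2-\frac12x_1^3+\epsilon$ is positive and biharmonic in $B_2(0)\subset\R^n$. Let $0<a\le1/2$ and $0<t<1$. At the point $(t,0,\dots,0)$,
$$
\lim_{\epsilon\to0}\Big(-\frac{\Delta u_\epsilon}{u_\epsilon}+a\frac{|\nabla u_\epsilon|^2}{u_\epsilon^2}\Big)
=-\frac{2(1-2a)}{t^2}+\frac{4(1-a)}{t(2-t)}+\frac{a}{(2-t)^2}\ge\frac1t-\frac{2(1-2a)}{t^2}.
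$$
If $3/8<a<1/2$, the choice $t=4(1-2a)$ makes the right side equal to $1/(8(1-2a))$. So the order of the constant in \eqref{eq:range} is optimal. If $a=1/2$, the right side is $1/t$, which is unbounded as $t\to0$. Thus no uniform bound holds for $a=1/2$, and hence none holds for $a>1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

Under quadratic growth of the curvature bound, the time of positivity in Proposition \ref{prop:positive} is bounded below uniformly on $M$. This allows us to iterate.

\begin{proof}[Proof of Theorem \ref{thm:global}]
For (1), fix $x\in M$ and put $r=1+d_g(p,x)$. In $B_r(x)$ we have $\Ric_g\ge-5C_0r^2g$, so Proposition \ref{prop:positive} applies with $\kappa=\sqrt{5C_0}\,r$. Since $r\ge1$, it gives $U(x,t)>0$ for
$$
0\le t\le t_0:=\frac{c_0}{1+\sqrt{5C_0}}.
$$
The number $t_0$ depends neither on $x$ nor on $u$. Repeating the argument with $U(\cdot,t_0)$, $U(\cdot,2t_0)$, and so on, we get $U>0$ on $M\times[0,\infty)$. Therefore
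$$
\Delta^{k-1}u(x)=(k-1)!\lim_{t\to\infty}t^{1-k}U(x,t)\ge0.
$$
For (2), part (1) gives $\Delta u\ge0$, and \eqref{eq:global} follows by letting $R\to\infty$ in \eqref{eq:main-bi}.
\end{proof}

\begin{remark}\label{rem:quadratic}
The standard stochastically incomplete models (see \cite{Gr}) show that the exponent $2$ in (1) is optimal. Let $\epsilon>0$ and $g=\mathrm{d}r^2+h(r)^2g_{\mathbb S^{n-1}}$. Here $h$ is smooth and positive on $(0,\infty)$, with $h(r)=r$ near $0$ and $h(r)=\exp(r^{2+\epsilon})$ for large $r$. Then $\Ric_g\ge-C_0(1+r^{2+2\epsilon})g$ for some $C_0$. Define $v_0=1$ and
$$
v_j(r)=\int_0^rh(t)^{1-n}\int_0^th(\tau)^{n-1}v_{j-1}(\tau)\dd\tau\dd t,
$$
so that $\Delta v_j=v_{j-1}$. Since $h(t)^{1-n}\int_0^th^{n-1}=O(t^{-1-\epsilon})$ at infinity, each $v_j$ is bounded. The function $u=1+\sup v_{k-1}-v_{k-1}$ is thus positive, and $\Delta^{k-1}u\equiv-1$.
\end{remark}

\end{document}
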